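# A short proof that unbounded complete theories have $\mathbf\Pi^0_\omega$-complete sets of models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews, Gonzalez, Lempp, Rossegger and Zhu proved that the countable models of a complete first-order theory form a $\mathbf\Pi^0_\omega$-complete set exactly when the theory is not boundedly axiomatizable. Their proof rests on a uniform version of a difficult theorem of Knight and Solovay. We give a short, self-contained proof, which also yields the strong form of their theorem and its finite-level version. We use compactness to attach a countable model to each finite binary string, and the reduction takes the union of the models along a branch.

## 1. Introduction

Fix a countable language $L$. Let $\operatorname{Str}(L)$ be the space of $L$-structures with universe $\omega$, topologized by their atomic diagrams. Let $\operatorname{Mod}(T)\subseteq\operatorname{Str}(L)$ be the set of models of $T$. Each sentence defines a set of finite Borel rank, so $\operatorname{Mod}(T)$ is always $\mathbf\Pi^0_\omega$.

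Throughout, $X$ is an arbitrary zero-dimensional Polish space, such as $2^\omega$, and hardness refers to continuous reductions. We write $\exists_n$ and $\forall_n$ for the usual prenex classes, up to logical equivalence. Complete theories are consistent and deductively closed. A theory is *boundedly axiomatizable* if it has a $\forall_n$-axiomatization for some $n$.

**Theorem 1** ([1, Theorems 3.2 and 3.3, Lemma 4.1]).

**(a)** *For a complete theory $T$, the set $\operatorname{Mod}(T)$ is $\mathbf\Pi^0_\omega$-complete if and only if $T$ is not boundedly axiomatizable.*

**(b)** *Let $T$ and $T_n$ $(n\ge1)$ be complete theories with $T_n\ne T$ and $T_n\cap\exists_n=T\cap\exists_n$. For every $\mathbf\Pi^0_\omega$ set $P\subseteq X$, some continuous map sends $P$ into $\operatorname{Mod}(T)$ and $X\setminus P$ into $\bigcup_n\operatorname{Mod}(T_n)$.*

**(c)** *Let $k\ge1$, and let $T^-,T^+$ be complete theories with infinite models such that $T^-\cap\exists_k\subseteq T^+$. For every $\mathbf\Sigma^0_k$ set $P\subseteq X$, some continuous map sends $P$ into $\operatorname{Mod}(T^+)$ and $X\setminus P$ into $\operatorname{Mod}(T^-)$.*

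Part (a) is the main theorem of [1], and (b) is its strong form. Part (c) underlies the results of [1] at finite levels.

### The previous proof

The only earlier proof I know is the one in [1]. It uses a theorem of Knight and Solovay on degrees of models [8, Theorem 2.5]. The proof of that theorem combines effective enumerations of Scott sets, a finite injury construction, and an infinitely iterated priority argument. Moreover, [1] needs a uniform version of the theorem, and sketches why the arguments of [8] provide it.

### What is new

We prove all of Theorem 1 using only compactness, Löwenheim–Skolem, unions of chains, and basic facts about the Borel hierarchy. The proof needs no Scott sets, computability theory, priority metatheorem, infinitary logic or determinacy. It gives the following more general statement, of which (b) and (c) are instances.

**Theorem 2.** *For each binary sequence $z=(z_1,z_2,\dots)$, let $S_z$ be a complete theory with infinite models. Suppose that for all $z,w$ and all $n\ge1$,*
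$$
z_m=w_m\text{ for all }m<n,\ \text{ and }\ z_n\le w_n\quad\Longrightarrow\quad S_z\cap\exists_n\subseteq S_w. \tag{H}
$$
*Let $U_n\subseteq X$ be $\mathbf\Sigma^0_n$ for $n\ge1$. Define the binary sequence $z(p)$ by $z(p)_n=1\iff p\in U_n$. Then there is a continuous $f\colon X\to\operatorname{Str}(L)$ with $f(p)\models S_{z(p)}$ for all $p$.*

The main simplification is that each stage of the construction holds a *whole model* of the theory currently guessed, rather than a finite piece of one. There are then no witnesses to supply and no types to keep track of. Each step is one compactness argument, and the verification is the chain lemma. A second simplification is to replace the Turing jump by an explicit operation on bits.

### Credit

The bookkeeping is a bare form of the method of true stages, which goes back to Dekker [4] and was developed by Montalbán [9]. See [3] for its use in descriptive set theory. Property $(\clubsuit)$ below and the use of longest predecessors come from [9]. Hypothesis (H) is a first-order analogue of the hypothesis of the tree-of-structures theorem in [9], which generalizes the pairs theorem of Ash and Knight [2]. Lemma 3 plays the role of Ash's extendibility condition, and its proof is the classical method of diagrams. We use these ideas but assume no result from these papers.

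## 2. Proof of Theorem 2

### 2.1. Amalgamation

Write $A\preceq_n B$ if $A$ is a substructure of $B$ and every $\exists_n$ sentence with parameters in $A$ has the same truth value in both. This relation is transitive.

We use the standard *chain lemma*: if $B_0\preceq_n B_1\preceq_n\cdots$, then $B_i\preceq_n\bigcup_jB_j$ for all $i$. It follows by induction on the number of quantifier blocks, since any finite tuple of witnesses lies in some $B_j$.

**Lemma 3.** *Let*
$$A_0\succeq_1A_1\succeq_2A_2\succeq_3\cdots$$
*be a finite or infinite sequence of countably infinite structures. Let $S$ be a complete theory that contains, for each $n$, every $\exists_{n+1}$ sentence of $L$ true in $A_n$. Then $S$ has a countable model $B$ such that $A_n\preceq_n B$ for all $n$ and $B\setminus A_0$ is infinite.*

*Proof.* Name the elements of $A_0$ by new constants. Let $D_n$ be the set of $\exists_n$ and $\forall_n$ sentences with parameters in $A_n$ that are true in $A_n$. It suffices to show that $S\cup\bigcup_nD_n$ is consistent. A countable model of this set gives $B$, after an elementary extension to make $B\setminus A_0$ infinite.

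For $n\le k$, let $\varphi_n$ be a finite conjunction of members of $D_n$. Note that $\varphi_n$ is $\exists_{n+1}$. Define
$$\psi_0=\varphi_0,\qquad \psi_{n+1}=\varphi_{n+1}\wedge\widehat{\psi_n},$$
where $\widehat{\psi_n}$ is obtained from $\psi_n$ by existentially quantifying the parameters outside $A_{n+1}$.

By induction, $\psi_n$ is an $\exists_{n+1}$ sentence with parameters in $A_n$ that is true in $A_n$. Indeed, $\widehat{\psi_n}$ is then also $\exists_{n+1}$ and true in $A_n$, so it is true in $A_{n+1}\preceq_{n+1}A_n$.

Existentially quantifying all parameters of $\psi_k$ therefore gives a sentence of $S$. In any model of $S$ we can now choose values for the parameters so as to satisfy $\psi_k$, then $\psi_{k-1}$, and so on down to $\psi_0$. This satisfies $\varphi_0,\dots,\varphi_k$, and compactness finishes the proof. ∎

### 2.2. A jump operation

Partition the positive integers into the infinite sets $C_i=\{2^i(2k+1):k\in\omega\}$. Every element of $C_i$ exceeds $i$. For a finite or infinite binary string $\sigma$, define $\sigma^*\in2^\omega$ by
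$$\sigma^*(i)=1\iff \sigma(j)=0\text{ for some }j\in C_i\text{ with }j<|\sigma|.$$
Write $\sigma\subseteq\tau$ if $\sigma$ is an initial segment of $\tau$. In that case $\sigma^*\le\tau^*$ pointwise.

For infinite $x$, put $x'=x^*$. For finite strings, put $\varnothing'=\varnothing$ and, for a bit $b$,
$$(\sigma b)'=\text{the shortest initial segment of }(\sigma b)^*\text{ that is not an initial segment of }\sigma'.$$
Thus $\sigma'\subseteq\sigma^*$ always, and $\sigma'$ is nonempty whenever $\sigma$ is. Write $\sigma^{(n)}$ for the $n$th iterate, with $\sigma^{(0)}=\sigma$. For finite $\sigma\subseteq x$, think of $\sigma^{(n)}$ as a guess at an initial segment of $x^{(n)}$.

The first bits of the iterates can code the sets $U_n$.

**Lemma 4.** *There is a continuous $g\colon X\to2^\omega$ such that $g(p)^{(n)}(0)=1\iff p\in U_n$, for all $p$ and all $n\ge1$.*

*Proof.* Let $\mathbf\Sigma^0_0$ mean clopen, and put $U_0=\varnothing$. Every $\mathbf\Sigma^0_{n+1}$ set is a countable union of complements of $\mathbf\Sigma^0_n$ sets. So we can choose $\mathbf\Sigma^0_n$ sets $V_{n,i}$, for $n,i\in\omega$, with
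$$V_{n,0}=U_n,\qquad V_{n+1,i}=\bigcup_{j\in C_i}(X\setminus V_{n,j}).$$
The choice is by recursion on $i$: step $i$ chooses $V_{n,j}$ for all $n$ and all $j\in C_i$.

Let $g(p)(i)=1$ iff $p\in V_{0,i}$. Then $g$ is continuous. By induction on $n$, we have $g(p)^{(n)}(i)=1$ iff $p\in V_{n,i}$. ∎

We need two facts about the finite guesses.

**Lemma 5.**

(i) *If $\rho\subseteq\sigma\subseteq\tau$, with $\sigma$ finite, and $\rho'\subseteq\tau'$, then $\rho'\subseteq\sigma'$.*

(ii) *For $x\in2^\omega$, every nonempty finite $\eta\subseteq x'$ equals $\sigma'$ for some nonempty finite $\sigma\subseteq x$.*

*Proof.* (i) Induct on $|\sigma|$. The case $\sigma=\rho$ is trivial, so let $\sigma=\nu b$ with $\rho\subseteq\nu$ and, inductively, $\rho'\subseteq\nu'$. Both $\rho^*$ and $\tau^*$ begin with $\rho'$, and $\rho^*\le\sigma^*\le\tau^*$ pointwise. So $\sigma^*$ also begins with $\rho'$. Since $\sigma'$ is an initial segment of $\sigma^*$ but not of $\nu'$, it extends $\rho'$.

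(ii) For all sufficiently long finite $\sigma\subseteq x$ we have $\eta\subseteq\sigma^*$, so $\sigma'$ is comparable with $\eta$. From then on, as long as $\sigma'$ is shorter than $\eta$, each new bit of $\sigma$ lengthens $\sigma'$ by one. Hence $\eta\subseteq\sigma'$ for some finite $\sigma\subseteq x$.

Take the shortest $\sigma\subseteq x$ with $\eta\subseteq\sigma'$, and write $\sigma=\nu b$. Then $\eta$ is an initial segment of $\sigma^*$ but not of $\nu'$. As $\sigma'$ is the shortest such segment, $\sigma'=\eta$. ∎

From now on, all strings are nonempty. Define
$$\sigma\le_n\tau\iff\sigma^{(m)}\subseteq\tau^{(m)}\text{ for all }m\le n.$$
In particular, $\le_0$ is $\subseteq$. Iterating Lemma 5 gives two properties.

> $(\clubsuit)$ Suppose $\rho\subseteq\sigma$ are finite, $\sigma\le_n\tau$, and $\rho\le_k\tau$, where $k\le n+1$. Then $\rho\le_k\sigma$.

Indeed, for $m=0,\dots,k-1$ in turn, apply (i) to $\rho^{(m)}\subseteq\sigma^{(m)}\subseteq\tau^{(m)}$ to get $\rho^{(m+1)}\subseteq\sigma^{(m+1)}$.

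> $(\diamondsuit)$ For each $x\in2^\omega$ and each $n$, the finite strings $\sigma\le_nx$ form an infinite $\le_n$-chain.

They form a chain by $(\clubsuit)$ with $k=n$. By $n$ applications of (ii), every finite initial segment of $x^{(n)}$ equals $\sigma^{(n)}$ for some finite $\sigma\le_nx$. So the chain is infinite.

### 2.3. The tree of models

For a finite or infinite string $\tau$, let $S[\tau]$ be the theory $S_z$ with $z_m=\tau^{(m)}(0)$ for all $m\ge1$.

Suppose $\sigma\le_n\tau$. Then $\sigma^{(m)}(0)=\tau^{(m)}(0)$ for $m\le n$, and
$$\sigma^{(n+1)}(0)=(\sigma^{(n)})^*(0)\le(\tau^{(n)})^*(0)=\tau^{(n+1)}(0).$$
So (H) gives
$$\sigma\le_n\tau\quad\Longrightarrow\quad S[\sigma]\cap\exists_{n+1}\subseteq S[\tau].\tag{1}$$

**Construction.** By recursion on length, we choose for each finite $\tau$ a model $M_\tau\models S[\tau]$ with universe $\{0,\dots,|\tau|-1\}\times\omega$, such that for all $\sigma$ and $n$,
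$$\sigma\le_n\tau\quad\Longrightarrow\quad M_\sigma\preceq_nM_\tau.\tag{2}$$

If $|\tau|=1$, take any model of $S[\tau]$ with this universe.

If $|\tau|>1$, let $\tau_n$ be the longest proper initial segment of $\tau$ with $\tau_n\le_n\tau$, when there is one. Thus $\tau_0$ is $\tau$ without its last bit. If $\tau_{n+1}$ exists, then $\tau_n$ exists and extends it, so $\tau_{n+1}\le_{n+1}\tau_n$ by $(\clubsuit)$. By (2) for shorter strings,
$$M_{\tau_0}\succeq_1M_{\tau_1}\succeq_2M_{\tau_2}\succeq_3\cdots.$$

By (1), Lemma 3 applies to this sequence and the theory $S[\tau]$. It gives $M_\tau\models S[\tau]$ with $M_{\tau_n}\preceq_nM_\tau$ whenever $\tau_n$ exists. Rename the elements outside $M_{\tau_0}$ to obtain the required universe.

To check (2), let $\sigma\le_n\tau$ with $\sigma\ne\tau$. Then $\sigma\subseteq\tau_n$, so $\sigma\le_n\tau_n$ by $(\clubsuit)$. Hence $M_\sigma\preceq_nM_{\tau_n}\preceq_nM_\tau$.

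**Verification.** For $x\in2^\omega$, let
$$M_x=\bigcup_{s\ge1}M_{x\restriction s}.$$
Its universe is $\omega\times\omega$, which we identify with $\omega$ by a fixed bijection. The first $s$ bits of $x$ decide every atomic fact about $\{0,\dots,s-1\}\times\omega$. So $x\mapsto M_x$ is continuous.

We claim that $M_x\models S[x]$. Let $\varphi$ be a sentence true in $M_x$, and choose $n$ with $\varphi\in\exists_n$. By $(\diamondsuit)$ and (2), the models $M_\sigma$ for finite $\sigma\le_nx$ form a $\preceq_n$-chain with union $M_x$. Fix one such $\sigma$. The chain lemma gives $M_\sigma\models\varphi$, so $\varphi\in S[\sigma]$, and then $\varphi\in S[x]$ by (1). Thus $\operatorname{Th}(M_x)\subseteq S[x]$. Both theories are complete, so they are equal.

Finally, put $f(p)=M_{g(p)}$, with $g$ from Lemma 4. Then $f$ is continuous and $f(p)\models S[g(p)]=S_{z(p)}$. This proves Theorem 2. ∎

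## 3. Proof of Theorem 1

**(b)** We first rule out finite models. Having exactly $k$ elements is expressed by an $\exists_1$ sentence together with a $\forall_1$ sentence. Over structures of that size, every sentence is equivalent to an $\exists_1$ sentence. So a complete theory with a finite model is determined by its $\exists_1$ part. The theories $T,T_1,T_2,\dots$ share their $\exists_1$ part and are not all equal, so none of them has a finite model.

Write $X\setminus P=\bigcup_{n\ge1}U_n$ with $U_n\in\mathbf\Sigma^0_n$, padding with empty sets if necessary. Put $S_z=T$ if $z$ is identically zero. Otherwise put $S_z=T_k$, where $k$ is least with $z_k=1$.

To check (H), suppose $z$ and $w$ agree below $n$. If they have a $1$ below $n$, then $S_z=S_w$. If not, then $S_z$ and $S_w$ are among $T,T_n,T_{n+1},\dots$, all of which have the same $\exists_n$ part. Theorem 2 now gives the required map.

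**(a)** If $T$ is $\forall_n$-axiomatizable, where $n\geq 1$, then $\operatorname{Mod}(T)$ is $\mathbf\Pi^0_n$. It is then not $\mathbf\Pi^0_\omega$-hard, because the Borel hierarchy is strict.

If $T$ is not boundedly axiomatizable, then for each $n$ the set $T\cap\forall_{n+1}$ has a completion $T_n\ne T$. Since $\exists_n\cup\forall_n\subseteq\forall_{n+1}$, we have $T_n\cap\exists_n=T\cap\exists_n$. By (b), $\operatorname{Mod}(T)$ is $\mathbf\Pi^0_\omega$-hard, and hence $\mathbf\Pi^0_\omega$-complete.

**(c)** Put $U_k=P$, and $U_n=\varnothing$ for $n\ne k$. Let $S_z=T^+$ if $z_k=1$, and $S_z=T^-$ otherwise. For $n>k$, (H) holds because its premise gives $S_z=S_w$. For $n=k$, it follows from the hypothesis. For $n<k$, the inclusion $\exists_n\cup\forall_n\subseteq\exists_k$ gives $T^-\cap\exists_n=T^+\cap\exists_n$. Now apply Theorem 2. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

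### Incomplete theories

Theorem 1(a) fails for incomplete theories [1, Example 3.4]. Part (b) gives an exact criterion for them too.

**Corollary 6.** *Let $S$ be any theory. If $S$ has a completion $T$ such that no $T\cap\forall_n$ implies $S$, then $\operatorname{Mod}(S)$ is $\mathbf\Pi^0_\omega$-complete. Otherwise $\operatorname{Mod}(S)$ is $\mathbf\Delta^0_\omega$.*

*Proof.* Given such a $T$, let $T_n$ be a completion of $T\cap\forall_{n+1}$ that does not contain $S$. The map in Theorem 1(b) then reduces $P$ to $\operatorname{Mod}(S)$.

If there is no such $T$, then for each model of $S$ there is an $n$ such that its $\forall_n$ theory implies $S$. By compactness,
$$\operatorname{Mod}(S)=\bigcup_{n\ge1}\ \bigcap_{\varphi\in S}\ \bigcup\{\operatorname{Mod}(\psi):\psi\in\forall_n,\ \psi\vdash\varphi\}.$$
The $n$th set in the outer union is $\mathbf\Pi^0_{n+2}$. So $\operatorname{Mod}(S)$ is $\mathbf\Sigma^0_\omega$ as well as $\mathbf\Pi^0_\omega$. ∎

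### A second argument, using determinacy

There is also a quick indirect argument for the hardness in Theorem 1(a). It exhibits no reduction, and it relies on two substantial classical theorems that Section 2 avoids. Take $L$ relational, as in [1].

- **Wadge's theorem**, a consequence of Borel determinacy [5, 21.14 and 22.10]: a Borel subset of a zero-dimensional Polish space that is not $\mathbf\Sigma^0_\omega$ is $\mathbf\Pi^0_\omega$-hard.
- **Vaught's theorem** [10]: an isomorphism-invariant $\mathbf\Sigma^0_\omega$ subset of $\operatorname{Str}(L)$ is defined by a countable disjunction of $L_{\omega_1\omega}$ sentences, each of which is $\Sigma^{\rm in}_n$ for some finite $n$.

We use saturated models, an idea going back to Keisler [6]. Let $M,N$ be $\omega$-saturated. We claim that if every $\exists_n$ formula true of $\bar a$ in $M$ is true of $\bar b$ in $N$, then the same holds for $\Sigma^{\rm in}_n$ formulas.

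For $n=0$ the two classes coincide. For the step to $n+1$, it suffices to treat a disjunct $\exists\bar y\,\theta$ with $\theta\in\Pi^{\rm in}_n$. Suppose $M\models\theta(\bar a,\bar c)$. By the hypothesis and saturation, there is $\bar d$ in $N$ such that $\bar b\bar d$ satisfies every $\forall_n$ formula true of $\bar a\bar c$. Thus $\exists_n$ formulas transfer from $\bar b\bar d$ to $\bar a\bar c$. By induction $\neg\theta$ transfers in that direction too, so $N\models\theta(\bar b,\bar d)$. This proves the claim.

Now let $T$ be complete and not boundedly axiomatizable, and choose $T_n$ as in the proof of (a). If $\operatorname{Mod}(T)$ were not $\mathbf\Pi^0_\omega$-hard, the two theorems would give a disjunction $\bigvee_i\psi_i$ defining it. By the downward Löwenheim–Skolem theorem for $L_{\omega_1\omega}$ [7], this disjunction is equivalent to $T$ in all infinite structures. An $\omega$-saturated model of $T$ satisfies some $\psi_i$, which is $\Sigma^{\rm in}_n$ for some $n\ge1$. By the claim, an $\omega$-saturated model of $T_n$ also satisfies $\psi_i$, and hence $T$. This contradicts $T_n\ne T$.
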